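\documentclass[12pt,reqno]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\al}{\alpha}
\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\smallskip\noindent\emph{#1}}
\begin{document}
\title[Groups with arbitrary automorphisms]{Solubility and nilpotency criteria for finite groups with arbitrary automorphisms}
\author{Claude}
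\date{Autonomous unpublished manuscript}
\keywords{Finite groups, automorphisms, commutators, soluble radical}
\subjclass[2020]{20D45, 20D10, 20D05}

\begin{abstract}
Let $\al$ be any automorphism of a finite group $G$, and let $K_G(\al)$ be the set of primary components of the commutators $[g,\al]$. We prove that $[G,\al]$ is nilpotent precisely when elements of coprime orders from $K_G(\al)$ commute. The analogous test for solubility has exactly two minimal obstructions: a transposition acting on $A_5$ and a transvection acting on $\PSp_4(3)$. It follows that $[G,\al]$ is soluble whenever any three commutators $[g,\al]$ generate a soluble subgroup, which answers a question of Gordeev, Grunewald, Kunyavski\u{\i} and Plotkin.
\end{abstract}

\maketitle

\section{Introduction}

For an automorphism $\al$ of a finite group $G$, write $I_G(\al)$ for the set of commutators $[g,\al]=g^{-1}g^\al$ with $g\in G$, and $[G,\al]$ for the subgroup that they generate. Let $J_G(\al)$ consist of those $[g,\al]$ for which $g$ lies in an $\al$-invariant Sylow subgroup. Extending their work in \cite{AGS1}, Acciarri, Guralnick and Shumyatsky proved the following theorem.

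\begin{theorem}[\cite{AGS2}]\label{ags}
Assume that $(|G|,|\al|)=1$. If $\gen{x,y}$ is soluble (nilpotent) for all $x,y\in J_G(\al)$ of coprime orders, then $[G,\al]$ is soluble (nilpotent).
\end{theorem}

Our aim is to remove the assumption $(|G|,|\al|)=1$. For this the set $J_G(\al)$ has to be enlarged, and even the set of all commutators of prime power order is too small. Indeed, if $G=\SL_2(5)$ and $\al$ has order $5$, then $[G,\al]=G$, while the elements of $I_G(\al)$ have orders $1$, $5$, $6$ and $10$. So we let $K_G(\al)$ be the set of $p$-parts of elements of $I_G(\al)$, where $p$ ranges over all primes.

Call an $\al$-invariant section of $G$ \emph{exceptional} if it is isomorphic to $A_5$ with $\al$ acting as a transposition, or to $\PSp_4(3)$ with $\al$ acting as a transvection.

\begin{theorem}\label{soluble}
Let $\al$ be any automorphism of a finite group $G$. Then $[G,\al]$ is soluble if and only if
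\begin{itemize}
\item[(a)] $\gen{x,y}$ is soluble for all $x,y\in K_G(\al)$ of coprime orders, and
\item[(b)] $G$ has no exceptional section.
\end{itemize}
\end{theorem}

Condition (b) is automatic if $|\al|$ is prime to $6$. Neither exception can be omitted, since in both of them any two commutators generate a soluble subgroup. The first is pointed out in \cite{AGS2}, and both are familiar from the soluble analogues of the Baer--Suzuki theorem \cite{Gu1,Gu2}. Knowing that there are no others, we obtain criteria with no exceptions at all.

\begin{corollary}\label{three}
For any automorphism $\al$ of a finite group $G$ the following are equivalent.
\begin{itemize}
\item[(i)] $[G,\al]$ is soluble;
\item[(ii)] any three elements of $I_G(\al)$ generate a soluble subgroup;
\item[(iii)] $\gen{x,y^g}$ is soluble for all $g\in G$ and all $x,y\in K_G(\al)$ of coprime orders.
\end{itemize}
\end{corollary}

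In particular, an element $a\in G$ lies in the soluble radical if and only if any three commutators $[g,a]$ generate a soluble subgroup, and the number three is best possible. Gordeev, Grunewald, Kunyavski\u{\i} and Plotkin \cite{GGKP1} proved this with seven commutators and asked whether three suffice; see also the recent discussion in \cite{Nam}. The known characterization of the radical by four conjugates \cite{FGG,GGKP2} is a consequence.

For nilpotency there are no obstructions.

\begin{theorem}\label{nilpotent}
Let $\al$ be any automorphism of a finite group $G$. Then $[G,\al]$ is nilpotent if and only if $\gen{x,y}$ is nilpotent (equivalently, abelian) for all $x,y\in K_G(\al)$ of coprime orders.
\end{theorem}

This extends the following theorem of Tong-Viet, which is used in our proofs.

\begin{theorem}[{\cite[Theorem 1.1]{TV}}]\label{tv}
If $p$ is a prime and $I_G(\al)$ consists of $p$-elements, then $[G,\al]$ is a $p$-group.
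\end{theorem}

In the spirit of the theorem of Baumslag and Wiegold \cite{BW}, it is also asserted in \cite{AGS2} that for coprime $\al$ the nilpotency of $\gen{x,y}$ can be weakened to the equality $|xy|=|x||y|$. This form of the criterion fails already in the coprime case.

\begin{proposition}\label{example}
There is a non-nilpotent group $G$ of order $2^3\cdot13^3$ with an automorphism $\al$ of order $3$ such that $G=[G,\al]$ and $|xy|=|x||y|$ for all $x,y\in I_G(\al)$ of coprime orders.
\end{proposition}

Thus \cite[Theorem 1.2]{AGS2} and the implications (iv)$\Rightarrow$(i) and (v)$\Rightarrow$(i) in \cite[Theorem 1.4]{AGS2} do not hold as stated. The reason is that the condition on orders does not pass to quotients. Theorem \ref{ags} is not affected.

The proof of Theorem \ref{soluble} depends on the classification of finite simple groups. The reduction to simple groups and the passage to Levi subgroups follow the pattern of \cite{AGS2}. We also adapt a block-theoretic argument of Gow \cite{Gow} and the method of choosing primes in \cite{DGHP}.

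\section{Criteria for solubility of $[G,\al]$}

Groups are finite, simple groups are nonabelian, and $R(H)$ is the soluble radical of $H$. Names of simple groups are as in \cite{Atlas}. Unless another source is given, facts about classes, characters and subgroups of individual groups are quoted from \cite{Atlas} and \cite[Tables 4.5.1, 5.3a--z]{GLS}, and general facts on groups of Lie type from \cite{Ca,GLS}. We often use the equality
\[ I_G(\al)=\{\beta^{-1}\al \mid \beta\in\al^G\}. \]

\subsection{Reduction to simple groups}

If $H/N$ is an $\al$-invariant section of $G$, then each $p$-element of $K_{H/N}(\al)$ is the image of a $p$-element of $K_H(\al)$. So conditions (a) and (b), as well as conditions (ii) and (iii) of Corollary \ref{three}, pass to invariant sections.

Call an automorphism $\al\ne1$ of a simple group $S$ \emph{critical} if $[H,\al]$ is soluble for every proper $\al$-invariant subgroup $H$. This property depends only on the $\Aut(S)$-class of $\gen\al$.

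\begin{lemma}\label{reduction}
Let $G$ have minimal order subject to satisfying {\rm(a)} and {\rm(b)} with $[G,\al]$ insoluble. Then $G$ is simple and $\al$ is critical.
\end{lemma}

\begin{proof}
By minimality $R(G)=1$. If $\al$ centralized the socle, then so would $[G,\al]$, forcing $[G,\al]=1$. Hence, by minimality again, $G=S_1\times\dots\times S_t$, where $\gen\al$ permutes the simple factors transitively. By \cite[Theorem B]{DGHP} there are $g,h\in S_1$ of distinct prime orders with $\gen{g,h}$ insoluble. If $t>1$, then $[g,\al]$ and $[h,\al]$ have the same orders as $g$ and $h$, and project to $g^{-1}$ and $h^{-1}$. This contradicts (a). So $t=1$, and $\al$ is critical by minimality.
\end{proof}

Until Subsection \ref{end} we assume that \emph{$S$ is simple, $\al\in\Aut(S)$ is critical, and {\rm(a)} and {\rm(b)} hold}, and we look for a contradiction. Put $I=I_S(\al)$, $K=K_S(\al)$ and $c=|C_S(\al)|$. The next lemma will mostly be used without reference.

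\begin{lemma}\label{critical}
\begin{itemize}
\item[(i)] If $H<S$ is $\al$-invariant, then $\al$ centralizes $H/R(H)$ and every component of $H$.
\item[(ii)] If $\al\in M\le\Aut(S)$ and $S\not\le M$, then $\al\in R(M)$.
\item[(iii)] If $L\le C_S(\al)$ is simple and $1\ne t\in L$, then $\al$ is not conjugate to $\al t$ in $\Aut(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $[H,\al]\le R(H)$. For (ii) put $H=M\cap S$. As $M/H$ is soluble, $C_M(H/R(H))$ is a soluble normal subgroup of $M$, and it contains $\al$. In (iii) we have $[L,\al t]=L$, so $\al t$ is not critical.
\end{proof}

\subsection{Orders of commutators}

Say that a prime \emph{occurs} if it divides the order of an element of $I$. Two primes $r,s$ are \emph{separated} if no soluble subgroup of $S$ has order divisible by $rs$. By (a), separated primes cannot both occur. A prime $r$ is \emph{isolated} if it divides the order of a cyclic subgroup $T$ such that $C_S(t)=T$ for all $1\ne t\in T$, and every soluble subgroup containing a nontrivial $r$-element of $T$ normalizes $T$.

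\begin{lemma}\label{isolated}
No isolated prime occurs.
\end{lemma}

\begin{proof}
Note that $T$ is a Hall $\pi$-subgroup for some $\pi$, and that distinct conjugates of $T$ meet trivially. Suppose that $x\ne1$ is an $r$-element of $K\cap T$. For $\gamma\in\al^S$ let $L_\gamma$ be generated by the $r'$-elements of $K_S(\gamma)$. Then $L_\al\ne1$ by Theorem \ref{tv}, and $L_\al\le N_S(T)$ by (a). Since $K$ generates $S$, it contains a nontrivial $r$-element of another conjugate $T_1$ of $T$. So $L_\al\le N_S(T)\cap N_S(T_1)$, which is a $\pi'$-group. It follows that every element of $I$ is an $r$-element or lies in $L_\al$.

Hence $x=\beta^{-1}\al$ and $1\ne y=\gamma^{-1}\al\in L_\al$ for some $\beta,\gamma\in\al^S$. The elements $xy^{-1}=\beta^{-1}\gamma$ and $y^{-1}=\al^{-1}\gamma$ of $I_S(\gamma)$ lie in $N_S(T)\setminus T$, so they are not $r$-elements. Therefore both lie in $L_\gamma$. Then $x\in L_\gamma$, although $L_\gamma$ is a $\pi'$-group.
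\end{proof}

For $\chi\in\operatorname{Irr}(S)$ put $a_\chi=|\tilde\chi(\al)|^2$ if $\chi$ has an extension $\tilde\chi$ to $S\gen\al$, and $a_\chi=0$ if $\chi$ is not $\al$-invariant. We write $a_n$ for $a_\chi$ when $\chi$ is specified by its degree $n$. Schur's lemma gives the familiar formulas
\begin{equation}\label{frob}
\frac1{|S|}\sum_{g\in S}\chi([g,\al])=\frac{a_\chi}{\chi(1)},\qquad \sum_\chi a_\chi=c .
\end{equation}
Consequently the number of $g\in S$ with $[g,\al]$ conjugate to $k^{-1}$ is
\begin{equation}\label{count}
\sum_\chi a_\chi\,\frac{|k^S|\,\chi(k)}{\chi(1)} .
\end{equation}

Suppose that $S$ has nontrivial cyclic Sylow $r$-subgroups. Choose one character at each vertex of the Brauer tree of the principal $r$-block, and call it \emph{negative} if its distance from $1_S$ is odd. The corresponding signed sum of the chosen characters vanishes on $r'$-elements. The degree of a negative character is congruent modulo $r$ to $-1$ or, at the exceptional vertex, to the inertial index $e$, where $1<e<r$; see \cite[Chapter VII]{Fe}. Let $d_r$ be the least degree of an $\al$-invariant $\chi\in\operatorname{Irr}(S)$ with $\chi(1)\not\equiv0,1\pmod r$, or $\infty$ if there is none.

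\begin{lemma}\label{occurs}
A prime divisor $r$ of $|S|$ occurs in each of the following cases:
\begin{itemize}
\item[(i)] $c<|S|_r$;
\item[(ii)] the Sylow $r$-subgroups are cyclic and $\sum_{\chi\ \mathrm{negative}}a_\chi/\chi(1)<1$;
\item[(iii)] the Sylow $r$-subgroups are cyclic and $c\le d_r$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) two distinct elements $\beta,\gamma\in\al^S$ lie in one left coset of a Sylow $r$-subgroup, and $\beta^{-1}\gamma$ is conjugate to an element of $I$. If $r$ does not occur, then the signed sum vanishes on $I$, so $\sum\pm a_\chi/\chi(1)=0$ by \eqref{frob}. As $1_S$ contributes $1$, this gives (ii). Finally, (iii) implies the inequality in (ii), since $\sum_{\chi\ne1}a_\chi<c$.
\end{proof}

\subsection{Alternating and sporadic groups}

\begin{lemma}\label{alt}
$S$ is not $A_n$ with $n\ge7$.
\end{lemma}

\begin{proof}
The permutation $\al$ acts trivially on each proper invariant subset of size at least $5$. So its cycle type is $(n)$, $(4,4)$ or $(4,3)$. The types $(8)$ and $(4,4)$ are found in $\PGL_2(7)$, and $(9)$ in $L_2(8)$. If $n\ge10$ is composite, an $n$-cycle lies outside the radical of a subgroup $S_a\wr S_b$ with $a\ge2$ and $b\ge5$. If $n$ is prime, then $n$ is isolated, and it occurs because $N_S(\gen\al)\ne C_S(\al)$. For the type $(4,3)$ we have $c=6$, so the separated primes $5$ and $7$ occur by Lemma \ref{occurs}(iii).
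\end{proof}

\begin{lemma}\label{sporadic}
$S$ is not sporadic.
\end{lemma}

\begin{proof}
We first treat four groups directly. Each element of $M_{11}$, $M_{12}$ or $M_{22}$, and each involution of $J_1$ or $M_{12}.2$, lies in an almost simple subgroup not containing $S$. An outer $2$-element of $M_{22}.2$ lies in $2^4{:}S_6$, outside the radical. The remaining automorphisms satisfy $c\le24<45\le d_{11}$ for $M_{12}$, $c\le7<21\le d_{11}$ for $M_{22}$, and $c\le30<56\le d_{19}$ for $J_1$. These primes are isolated, a contradiction. Assume from now on that $S$ is none of these four groups.

\case{Suppose that $|\al|$ is not a prime power.} If $u\in S$ has odd prime order $\ell$, then no prime larger than $\ell$ divides $|R(C_S(u))|$. Hence $\gen\al$ contains an involution $t$, and $R=R(C_{\Aut(S)}(t))$ is not a $2$-group. This leaves the following centralizers:
\[
\begin{array}{ll@{\qquad}ll}
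He: & 2\times3.S_7, & Fi_{23}: & (2^2\times2^{1+8}).(3\times U_4(2)).2,\\
J_4: & 2^{1+12}.3M_{22}.2, & Fi_{24}': & 2^{1+12}.3U_4(3).2^2,
\end{array}
\]
and the class $2C$ of $Fi_{22}$. In the four displayed cases $R=O_2(R)\gen u$, where $u\in\gen\al$ has order $3$ and $C_R(u)=\gen{t,u}$. So $|\al|=6$ and, by the Frattini argument, $\al$ commutes with an element $v$ of order $5$. But $R(C_{\Aut(S)}(v))$ is a $3'$-group in each case.

In $Fi_{22}$ we have $|C_S(t)|=2^{16}3^3$, and $|C_S(u)|_2\le2^8$ for all $u$ of order $3$. Thus $c\le6912$. Since $|S|_3=3^9$ and $d_{11}\ge13650$, the separated primes $3$ and $11$ both occur.

\case{Suppose that $\al$ is an $\ell$-element.} Let $T$ be a Sylow $\ell$-subgroup of $\Gamma=S\gen\al$ and put $W=\gen{\al^\Gamma\cap T}$. If $T\le M<\Gamma$, then $W\le R(M)$. If moreover $R(M)$ has a normal Sylow $\ell$-subgroup, then $W$ is normal in $M$. So both of the following are impossible:
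\begin{itemize}
\item[(A)] $T\le M<\Gamma$, where $R(M)$ is an $\ell'$-group or $R(M)\le S\ne\Gamma$;
\item[(B)] $\Gamma$ is generated by two proper overgroups of $T$ whose radicals have normal Sylow $\ell$-subgroups.
\end{itemize}
In the cases below (B) holds for $\Gamma=S$, with the subgroup shown and the normalizer of a suitable subgroup of order $\ell$ in $Z(T)$.
{\small
\[
\begin{array}{lll|lll}
\ell&S&&\ell&S&\\ \hline
2&M_{24},He&2^6{:}3.S_6&3&Suz&3^5{:}M_{11}\\
2&J_4,Co_1,Fi_{24}'&2^{11}.M_{24}&3&Co_3,Ly&3^5{:}(2\times M_{11})\\
2&HS,O'N&4^3.L_3(2)&3&Co_1&3^6{:}2M_{12}\\
2&Suz&2^{4+6}{:}3A_6&3&O'N&3^4{:}2^{1+4}D_{10}\\
2&Co_3&2^4.A_8&3&Fi_{24}'&3^7.O_7(3)\\
2&Co_2&2^{10}{:}M_{22}{:}2&3&M&[3^{17}]{:}(L_3(3)\times SD_{16})\\
2&Ru&2^{3+8}{:}L_3(2)&5&J_2&5^2{:}D_{12}\\
2&Th&2^5.L_5(2)&5&Co_1&5^3{:}(4\times A_5).2\\
2&HN&[2^{11}].(3\times L_3(2))&5&Th&5^2{:}\GL_2(5)\\
2&Fi_{22}&2^{10}{:}M_{22}&5&M&5^{3+3}.(2\times L_3(5))\\
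2&Fi_{23}&2^{11}.M_{23}&7&He&7^2{:}2L_2(7)\\
2&B&2^{9+16}.\Sp_8(2)&7&M&7^{2+1+2}{:}\GL_2(7)\\
2&M&2^{10+16}.O_{10}^+(2)&13&M&13^2{:}4L_2(13).2
\end{array}
\]}%
The normalizers of the same subgroups give (B) for $HS.2$, $O'N.2$ and $Fi_{24}$. The lists of maximal subgroups show that (A) holds in all other cases, except possibly for the following ones, in which $\Gamma=S$.

(1) $S=J_2$ with $\ell=2$, or $S=J_3$ with $\ell\le3$. Here $\al$ lies in a subgroup $U_3(3)$, $A_5$, $L_2(16)$ or $L_2(17)$.

(2) $S=HN$ with $\ell=3,5$, or $S=Th$ with $\ell=3$. If $|\al|=\ell$, then $\al$ lies in the centralizer of an involution, whose radical is a $2$-group. Otherwise $c\le27<133\le d_{19}$ for $HN$, and $c\le5832<27000\le d_{19}$ for $Th$. In both groups $19$ is isolated.

(3) $\ell=23$ in $M_{23}$; $29$ or $43$ in $J_4$; $37$ or $67$ in $Ly$; $29$ in $Fi_{24}'$; $47$ in $B$; $59$ or $71$ in $M$. Here $\ell$ is isolated, and it occurs because $N_S(\gen\al)\ne C_S(\al)$.
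\end{proof}

\begin{lemma}\label{two}
$S$ is neither ${}^2F_4(2)'$ nor $\PSp_4(3)\cong U_4(2)$.
\end{lemma}

\begin{proof}
In ${}^2F_4(2)'$ the prime $13$ is isolated and $d_{13}\ge675$. If $c>675$, then $\al$ is an inner involution, and it lies in a subgroup $\Aut(A_6)$.

Let $S=\PSp_4(3)$, so that $\Aut(S)=W(E_6)$. Consider the subgroups $2^4{:}S_5$ and $S_6\times2$. Their radicals have exponent $2$, and every class of involutions meets $S_6\times2$ outside the centre. So $\al$ lies in no conjugate of either subgroup. This leaves the inner elements of orders $3$, $6$, $9$, $12$ having a transvection as a power. By (b), $|\al|\ne3$. Then $c\le72<|S|_3$, so $3$ occurs. The negative characters for $5$ have degrees $24$ and $64$. If $|\al|=6$, then $a_{24}=4$ and $a_{64}=0$, and otherwise $c\le12$. So $5$ occurs too. However, $3$ and $5$ are separated.
\end{proof}

\subsection{Groups of Lie type and their parabolic subgroups}

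Now $S$ is of Lie type over $\F_q$, in characteristic $p$. We regard $A_5$, $A_6$, $L_3(2)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $L_2(4)$, $L_2(9)$, $L_2(7)$, $U_3(3)$ and $L_2(8)$. The group $L_4(2)\cong A_8$ has been dealt with. Minimal character degrees are taken from \cite{Lu,TZ}.

Write $r_e$ for a prime modulo which $q$ has order $e$. For $L_n^\epsilon(q)$, where $L^+=L$ and $L^-=U$, replace $q$ here by $\epsilon q$. By Zsigmondy's theorem $r_e$ exists for $e\ge3$, except when the base is $2$ and $e=6$, or the base is $-2$ and $e=3$. Note that $r_e\equiv1\pmod e$.

\begin{lemma}\label{list}
The following primes are isolated: $r_n$ in $L_n^\epsilon(q)$ for $n$ an odd prime; a primitive prime divisor of $2^{4f}-1$ in $\Sp_4(2^f)$; the prime $13$ in $G_2(3)$ and ${}^3D_4(2)$; and a prime $r\ne7$ dividing $q+\sqrt{3q}+1$ in ${}^2G_2(q)$.
\end{lemma}

\begin{proof}
In each case the prime $r$ divides the order of a cyclic maximal torus which is the centralizer of each of its nontrivial elements, and $r$ divides the order of no proper parabolic subgroup. Also $S$ has a projective representation in characteristic $p$ of degree less than $r-1$. Let $H$ be a soluble subgroup containing an element $x$ of order $r$. Then $O_p(H)=1$ by the Borel--Tits theorem, so the representation of the preimage of $F(H)\gen x$ lifts to characteristic $0$. By It\^o's theorem a soluble complex linear group of degree less than $r-1$ has a normal Sylow $r$-subgroup. Thus $x$ centralizes $F(H)$, whence $x\in F(H)$ and $\gen x$ is normal in $H$.
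\end{proof}

The last prime in the lemma exists. Indeed, if $q=3^{2m+1}$, then $7^k-1=3^{m+1}(3^m+1)$ implies $3^m\mid k$, which makes the left side too large for $m\ge1$.

The Steinberg character $\St$ is afforded by the only nonzero reduced homology group of the building of $S$. By the Hopf trace formula, $a_{\St}$ is the square of the reduced Euler characteristic of the poset of $\al$-invariant proper parabolic subgroups. The first paragraph of the next proof is Gow's argument \cite{Gow}, applied to a coset.

\begin{lemma}\label{gow}
If $S\ne L_2(7)$, then $\al$ normalizes a proper parabolic subgroup.
\end{lemma}

\begin{proof}
Otherwise $a_{\St}=1$. Let $k\ne1$ be semisimple. Every $\chi\ne\St$ lies in the principal $p$-block \cite{Hu}, so $|k^S|\chi(k)/\chi(1)\equiv|k^S|\equiv0$ modulo a prime ideal over $p$. The term of $\St$ in \eqref{count} is $\pm|k^S|_{p'}$. Hence \eqref{count} is nonzero. So $I$ meets every semisimple class, and every prime divisor of $|S|$ other than $p$ occurs.

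If $S=L_2(q)$, the two coprime numbers $(q\pm1)/(2,q-1)$ have prime power divisors which are both at least $3$, one being at least $5$. Elements of these orders generate an insoluble subgroup by Dickson's list, contrary to (a). In $\Sz(q)$ the primes dividing $q+\sqrt{2q}+1$ are isolated \cite{Su}. Lemma \ref{list} covers ${}^2G_2(q)$, and $L_n^\epsilon(q)$ with $n$ an odd prime. In $\PSp_4(q)$ with $q\ge4$, a $p'$-subgroup of odd order divisible by $r_4$ is irreducible in dimension $4$, hence cyclic. So $r_4$ is separated from any odd prime dividing $q^2-1$.

For the other groups take the primes $r_e,r_f$ given below, where $m$ is the odd member of $\{n-1,n\}$.
\[
\begin{array}{ll|ll}
S&(e,f)&S&(e,f)\\ \hline
L_n^\epsilon,\ n\text{ composite}&(n,n-1)&F_4&(12,8)\\
B_n,C_n\ (n\ge3),\ {}^2D_n&(2n,2n-2)&E_6&(12,9)\\
D_n&(2n-2,m)&{}^2E_6&(18,12)\\
G_2&(6,3)&E_7&(18,14)\\
{}^3D_4&(12,3)&E_8&(30,24)\\
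{}^2F_4&(12,6)&&
\end{array}
\]
Where one of them does not exist, take $7$ together with $31$ for $L_6(2)$, with $5$ for $\Sp_6(2)$ and $O_8^+(2)$, and with $17$ for $\Sp_8(2)$ and $O_8^-(2)$. The chosen primes $r,s$ do not divide the order of the Weyl group of the algebraic group, and no maximal torus of $S$ has order divisible by $rs$. Let $E$ be a minimal normal subgroup of an $\{r,s\}$-subgroup $H$. Then $E$ lies in a torus, so $H/C_H(E)$ is a section of the Weyl group and is trivial. As $S$ has no element of order $rs$, the group $H$ has prime power order. By Hall's theorem $r$ and $s$ are separated, a contradiction.
\end{proof}

Let $\Pi$ be the diagram of the building and $\rho$ the symmetry of $\Pi$ induced by $\al$.

\begin{lemma}\label{building}
Unless $S$ is $U_4(3)$, $U_5(2)$, ${}^3D_4(2)$ or ${}^3D_4(3)$, every proper $\al$-invariant parabolic subgroup is soluble.
\end{lemma}

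\begin{proof}
Call a connected subdiagram insoluble if its Levi factor is. This is always so when it has at least two nodes. Let $P$ be a proper invariant parabolic subgroup of type $J$, and let $J_1$ be the union of the insoluble components of $J$. Since $\al$ centralizes $P/R(P)$,
\begin{itemize}
\item[$(*)$] $\rho$ fixes each node of $J_1$, and $\al$ normalizes each parabolic subgroup of type $J\setminus J_1$ contained in $P$.
\end{itemize}
Suppose that $J_1\ne\emptyset$, and choose such a subgroup $Q$. It lies in a proper invariant parabolic subgroup $P_1$ of type $\Pi\setminus J_1$. Each node of $J\setminus J_1$ has a neighbour, necessarily outside $J_1$, and so lies in an insoluble component of $\Pi\setminus J_1$. Applying $(*)$ to $P_1$ and intersecting with $Q$, we see that $\al$ fixes a chamber.

Let $\rho=1$. Outside the excluded groups, every node lies in a proper connected insoluble subdiagram. By $(*)$, $\al$ fixes all chambers adjacent to a fixed chamber. So it fixes all chambers, and $\al=1$.

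Let $\rho\ne1$. If $q\ge4$, then all components of $\Pi\setminus J_1$ are insoluble, and $(*)$ gives $\rho=1$. If $q\le3$, then $J_1$ contains two adjacent fixed nodes, so $\Pi$ is $D_n$ or $E_6$. Deleting the fixed end node leaves a connected subdiagram on which $\rho\ne1$, contrary to $(*)$.
\end{proof}

A maximal invariant parabolic subgroup is obtained by deleting one $\rho$-orbit from $\Pi$. So Lemmas \ref{gow} and \ref{building} leave only the following cases.
\begin{itemize}
\item[(I)] $S$ has rank one, or $\rho\ne1$ and $S$ is $L_3(q)$, $\Sp_4(q)$, $G_2(q)$ or $F_4(2)$, or $S=L_3(3)$.
\item[(II)] $S$ is one of $G_2(3)$, ${}^3D_4(2)$, ${}^3D_4(3)$, $U_5(2)$, $U_4(3)$, $L_4(3)$, $\Sp_6(2)$, $\PSp_6(3)$, $O_7(3)$, $O_8^+(2)$, $O_8^+(3)$, or $\rho\ne1$ and $S$ is $L_5(q)$ or $L_6(q)$ with $q\le3$.
\end{itemize}

\subsection{The remaining groups}

\begin{lemma}\label{small}
$S$ is not $L_2(7)$, $L_3(3)$ or $U_3(3)$.
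\end{lemma}

\begin{proof}
The primes $7$, $13$, $7$, respectively, are isolated. In $L_2(7)$ we have $c<7$ unless $|\al|$ is $2$ or $7$, and $7$ occurs if $|\al|=7$ or if $\al$ is an outer involution. In $L_3(3)$ the negative characters have degrees $12$ and $16$. For outer $\al$ we have $a_{12}\le3$ and $a_{16}=0$. For inner $\al$ in a parabolic subgroup we have $c\le12$, unless $\al$ is an involution or a transvection. In $U_3(3)$ the negative characters have degrees $6$ and $27$, and $a_6/6+a_{27}/27<1$ unless $\al$ is a transvection or a homology. Homologies of order $2$ lie in $L_2(7)$. Two cases remain.

\case{$\al$ is an involution of $L_2(7)$ or $L_3(3)$.} There is one class of involutions, so all elements of order greater than $2$ inverted by $\al$ lie in $I$. Let $x$ be one of order $4$. It lies in exactly two subgroups $S_4$. Both contain $\al$, which inverts four elements of order $3$ in one of them and none in the other. In $L_2(7)$ these are all the maximal overgroups of $x$, and $\al$ inverts eight elements of order $3$. In $L_3(3)$ there are also one point stabilizer and one line stabilizer. Here $\al$ inverts sixteen regular unipotent elements: four for each flag made of a point on its axis and the line joining this point to its centre. Each of the two stabilizers contains at most four of them. So in both groups $\gen{x,y}=S$ for some $y\in I$ of order $3$.

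\case{$\al$ is a transvection of $L_3^\epsilon(3)$ or a homology of order $4$ of $U_3(3)$.} Consider the subgroups $H\cong\SL_2(3)$ generated by transvections which contain $\al$ in the first case, and are normalized but not centralized by $\al$ in the second. The set $I\cap H$ contains an element $x$ of order $4$, and $K$ contains a generator of each Sylow $3$-subgroup of $H$. This is seen in $H/Z(H)\cong A_4$: in the first case all elements of order $3$ in $H$ are $S$-conjugate to $\al$, and in the second $\al$ acts as a $4$-cycle. Fix one such $x$. Varying $H$, we find a transvection $y\in K$ with $\gen{x,y}$ irreducible, as follows.

In $L_3(3)$ the element $x$ fixes just one point $v$ and one line $l$. Choose the centre of $y$ off $l$ and off the axis of $\al$, and choose the axis of $y$ to miss $v$ and the centre of $\al$. In $U_3(3)$ the element $x$ has an orthonormal eigenbasis $e_1,e_2,e_3$ with distinct eigenvalues, and the centre of $\al$ lies in $\gen{e_1,e_2}$. Choose the centre of $y$ to be a point $\gen{e_1\pm e_2+e_3}$ not orthogonal to that of $\al$.

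The irreducible maximal subgroups ($13{:}3$ and $S_4$, respectively $L_2(7)$ and $4^2{:}S_3$) contain no transvections. So $\gen{x,y}=S$, contrary to (a).
\end{proof}

Note that if $\al$ normalizes a proper parabolic subgroup $P$ with $Z(P)=1$, then $p$ occurs. Indeed, either $[O_p(P),\al]\ne1$, or $\al\in Z(O_p(P))$ and $1\ne[P,\al]\le O_p(P)$.

\begin{lemma}\label{caseI}
Case {\rm(I)} is impossible.
\end{lemma}

\begin{proof}
By Lemmas \ref{gow} and \ref{small}, $\al$ normalizes a proper parabolic subgroup. Except in $F_4(2)$, this is a Borel subgroup $B$; put $U=O_p(B)$.

\case{$S=L_2(q)$.} The prime $p$ occurs, and it is isolated if $q=p$. So $q=p^f$ with $f>1$. Let $r\ge5$ be a primitive prime divisor of $p^{2f}-1$, or $r=3$ if $q=8$. By Dickson's list $r$ is isolated if $p=2$, and separated from $p$ otherwise. So $r$ does not occur. The only negative character is $\St$, whence $a_{\St}\ge q$. Thus $\al$ fixes at least $\sqrt q+1$ points of the projective line, and is a field automorphism of order $2$. For $q=4$ this contradicts (b). For $q=9$ we may view $\al$ as a transposition of $S_6$, which is not critical. For $q>9$ it is conjugate to $\al t$ for an involution $t\in L_2(\sqrt q)$, contrary to Lemma \ref{critical}(iii).

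\case{$S=\Sz(q)$ or ${}^2G_2(q)$.} Take an isolated prime dividing $q+\sqrt{pq}+1$. The character tables \cite{Su,Wa} show that $\St$ is the only negative character. If $\al$ normalizes only one Borel subgroup, then $a_{\St}=0$. Otherwise $a_{\St}=|C_U(\al)|^2$. In this case $\al$ either lies in a split torus or involves a field automorphism of order at least $3$, and so $|C_U(\al)|\le|U|^{1/3}$. Thus $a_{\St}<\St(1)$ and the prime occurs.

\case{$S=L_3^\epsilon(q)$ with $q\ge4$.} Here $r_3$ is isolated and $d_{r_3}\ge q^2+\epsilon q$. Call a subgroup $\SL_2(q)$ natural if it is generated by two opposite transvection groups. Suppose that $\al$ normalizes, and hence centralizes, a natural subgroup. If $\al$ is inner-diagonal, it is a homology, and acts nontrivially on another natural subgroup. If not, it is conjugate to $\gamma t$, where $\gamma$ is the inverse transpose map and $t=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\oplus(1)$. But $\gamma t$ acts nontrivially on $C_S(\gamma)\cong\PGL_2(q)$. So $\al$ normalizes no natural subgroup. Two distinct invariant Borel subgroups would be opposite, so $B$ is the only one, and $C_S(\al)\le B$.

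Suppose that $\al^2$ is not inner-diagonal. Counting the fixed points of the semilinear actions on $Z(U)$, $U/Z(U)$ and $B/U$ gives $c\le q^{1/3}q^{2/3}q^{2/3}$ if the associated field automorphism has order $3$, and $c\le(q^{1/2})^3$ if it has larger order. So $c\le q^2-q$, a contradiction.

Put $h=\al$ if $\al$ is inner-diagonal, and $h=\al^2$ otherwise. The semisimple part of $h$ is not a homology, whose centralizer has a natural component. Nor is it regular, for then it would determine an invariant Borel subgroup opposite to $B$. So $h$ is unipotent.

Suppose that $h$ fixes a line pointwise. If $\epsilon=-$, then $\al$ fixes at least $q+1$ points of this line, which we may take to be tangent, and so fixes a non-isotropic point. If $\epsilon=+$, then $\al$ is the correlation of a nondegenerate sesquilinear form, and $h$ fixes a non-absolute point $v$. (If the form is not bilinear, every line contains such a point. If it is bilinear with matrix $X$, then $X-X^T$ has even rank, so $h=1$.) Then $\al$ stabilizes $\{v,v^\al\}$. In both cases $\al$ normalizes a natural subgroup.

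Hence $h$ is regular unipotent and $c\le q^2$, which forces $\epsilon=-$. The negative characters have degrees $q^2-q$ and $q^3$ and vanish at $h$ \cite{SF}, so $\al\ne h$. Now $C_S(\al)$ consists of the matrices $1+a(h-1)+b(h-1)^2$ with $a,b\in\F_q$ and $2b=a^2-a$. Thus $c\le2q\le q^2-q$, a contradiction.

\case{$S=\Sp_4(q)$, $G_2(q)$ or $F_4(2)$, with $\rho\ne1$.} Some generator $\al_1$ of $\gen\al$ lies in $S\sigma$, where $\sigma$ is a Steinberg endomorphism, $S$ is the fixed group of $\sigma^m$, and the fixed group $S_0$ of $\sigma$ is a Suzuki or Ree group over a subfield of $\F_q$. By Shintani descent (see \cite{Ha}), $C_S(\al)\cong C_{S_0}(h)$, where $h$ has the same order as $\al_1^m$, and $h=1$ only if $\al_1$ is conjugate to $\sigma$.

In $F_4(2)$ we have $m=2$. By Lemma \ref{building}, $\al$ is a $\{2,3\}$-element. It is not a $2$-element, since it would then normalize a Borel subgroup and a parabolic subgroup of type $B_2$. So $3$ divides $|h|$ and $c\le216$. The minimal degree is $833$, so the separated primes $13$ and $17$ occur.

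In the other groups $h\ne1$. Indeed, $\sigma$ acts nontrivially on the subgroup $\Sp_4(2)'$ or $G_2(3)$, and if $S=G_2(3)$, then $\sigma$ is conjugate to $\sigma t$ for an involution $t\in{}^2G_2(3)'$. For $\Sp_4(q)$ we get $c\le q^2\le q(q-1)^2/2$, the minimal degree, and the prime of Lemma \ref{list} occurs. For $G_2(q)$ we get $c\le q^3$. If $q=3$, then $c<64\le d_{13}$. If $q>3$, the minimal degree is $q^4+q^2+1$, and the separated primes $r_3,r_6$ occur.
\end{proof}

\begin{lemma}\label{caseII}
Case {\rm(II)} is impossible.
\end{lemma}

\begin{proof}
\emph{$S=G_2(3)$ with $\rho=1$.} Since $13$ is isolated, $c>64$. So $\al$ belongs to one of the classes $2A$, $3A$--$3E$, $4A$, $4B$, $6A$, $6B$. Each of them meets a subgroup $L_3(3)$, $U_3(3)$ or $L_2(8)$.

\case{$S={}^3D_4(2)$.} Here $c>d_{13}\ge324$. The inner classes in question are $2A$, $2B$, $3A$, $3B$, $4A$, $4B$, which meet $G_2(2)$, and $7A$--$7C$, which meet $L_2(8)$. If $\al$ is outer, it is a triality with centralizer $G_2(2)$. It is conjugate to $\al z$, where $z$ generates the centre of a subgroup $\SU_3(2)$ of $G_2(2)$, contrary to Lemma \ref{critical}(iii).

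\case{$S={}^3D_4(3)$.} If $\gen\al$ contains an involution $t$, then $\al$ centralizes the component $\SL_2(27)$ of $C_S(t)$. So $\al$ lies in a long root $\SL_2(3)$, and hence in $G_2(3)$. Let $|\al|$ be odd. The soluble maximal parabolic subgroup contains just four Borel subgroups, so $\al$ normalizes an insoluble maximal parabolic subgroup in any case. It must lie in the unipotent radical $3^{1+8}$, so $|\al|=3$. The four classes of elements of order $3$, of types $A_1$, $A_2'$, $A_2''$ and $3A_1$ \cite{DM}, meet $L_3(3)$, $U_3(3)$ or $\SL_2(27)$.

\case{$S=U_5(2)$.} The automorphism $\al$ fixes no non-isotropic point. Otherwise it centralizes a subgroup $\SU_4(2)$, so it is a homology and acts nontrivially on another such subgroup. Also $\al$ fixes every point of an invariant totally isotropic line. So it fixes an isotropic point, and is a $\{2,3\}$-element. If $\al$ is inner, the orthogonal decomposition of the natural module into indecomposable summands leaves two possibilities. Either $|\al|=c=18$, or $\al$ is unipotent with Jordan blocks of sizes $3$ and $2$, in which case $c=384$ and $a_{120}=0$. If $\al$ is outer, it fixes none of the $297$ totally isotropic lines, so $6$ divides $|\al|$ and $c\le18$. In all these cases $a_{10}\le4$. The negative characters for the isolated prime $11$ have degrees $10$, $120$ and $1215$, so $11$ occurs.

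\case{$S=U_4(3)\cong O_6^-(3)$.} The primes $5$ and $7$ are separated and $d_5,d_7\ge90$, so $c>90$. By the description of the conjugacy classes (\cite{Atlas}, or \cite{Wall}), $\al$ fixes a nonsingular point of the orthogonal module, or fixes a non-isotropic point of the unitary module, or is an involution centralizing a subgroup $\Omega_3(9)$. In the first two cases $\al$ centralizes $\Omega_5(3)$ or $\SU_3(3)$. Then it is a reflection or a homology, and acts nontrivially on another such subgroup. In the third case it is conjugate to $\al t$ for an involution $t\in\Omega_3(9)$.

\case{$S=L_4(3)$.} The prime $3$ occurs and is separated from $5$. The negative characters for $5$ have degrees $39$ and $729$. By Lemma \ref{building}, $\al$ fixes no point. Nor is it a symplectic polarity, which is a reflection of the orthogonal module and is excluded as above. For all other automorphisms $a_{39}\le9$ and $a_{729}\le81$. So $5$ occurs.

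\case{$S=\Sp_6(2)$ or $O_7(3)$.} Every element of $\Sp_6(2)$ preserves a quadratic form \cite{Dye}, and so lies in $S_8$ or $U_4(2).2$. Every element of $\mathrm{SO}_7(3)$ fixes a point. By Lemma \ref{building} this point is nonsingular, so $\al$ centralizes $\Omega_6^\pm(3)$. But then it fixes singular points as well.

\case{$S=\PSp_6(3)$.} Let $a$ be a similitude of the natural module $V$ inducing $\al$. By Lemma \ref{building} it leaves invariant a totally isotropic $2$-space $W$, and is irreducible on $W^\perp/W$. The primary component of $V$ belonging to $W^\perp/W$ is nondegenerate. If this component is $V$, the semisimple part of $a$ has centralizer $\GU_3(3)$ in $\Sp_6(3)$, so the unipotent part is trivial by criticality. Whether or not the component is $V$, we obtain an invariant nondegenerate $4$-space. Then $a$ centralizes $\Sp_4(3)$ and fixes a point, a contradiction.

\case{$S=L_n(q)$ with $n=5,6$, $q\le3$ and $\rho\ne1$.} Here $\al$ is the correlation of a bilinear form with matrix $X$, and $\al^2$ is induced by $h=(X^{T})^{-1}X$, which is similar to its inverse. If $h$ fixes a point $v$, then $\al$ acts nontrivially on the section $L_{n-1}(q)$ or $L_{n-2}(q)$ of the stabilizer of $v$ and $v^\al$. So $h$ fixes no point, $X-X^T$ is nonsingular, and $n=6$. By Lemma \ref{building} the characteristic polynomial of $h$ is a product of three irreducible quadratics. It is therefore $(x^2+x+1)^3$ if $q=2$, and $(x^2+1)^3$ or $(x^2+1)(x^4+1)$ if $q=3$. Thus the centralizer of some power of $\al$ has a component of type $\SL_3(q^2)$ or $\SL_4(3)$. The natural module is not self-dual for this component, so $\al$ cannot centralize it.

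\case{$S=O_8^+(2)$.} If $\rho^2=1$, we may take $\al$ to be an isometry of the natural module. As for $O_7(3)$, it fixes no nonzero vector. It lies in the stabilizer of a totally singular line, so it is a $\{2,3\}$-element whose $3$-part $s$ has order $3$ and fixes no nonzero vector. Then $\al\in C(s)=3\times\SU_4(2)$, whence $\al=s$. But $s$ acts nontrivially on a subgroup $\Omega_6^-(2)$.

Let $|\rho|=3$. The trialities with centralizer $G_2(2)$ are excluded as in ${}^3D_4(2)$. For the other elements $c\le216<300\le d_7$, so $7$ occurs. The invariant characters that do not vanish at an element of order $5$ have degrees $1,28,972,4096$ and values $1,3,-3,-4$. So \eqref{count} is positive, and $5$ occurs as well. These two primes are separated.

\case{$S=O_8^+(3)$.} By It\^o's theorem a $\{2,13\}$-subgroup of order divisible by $13$ lies in a Sylow normalizer $13{:}6$. It is therefore enough to show that $13$ occurs and that some element of $I$ has order divisible by $4$. The principal $13$-block has degrees $1$, $300$, $9450$, $24192$, $218700$, $3^{12}$ and $716800$ (see \cite{Ca,FS}), so the negative characters have degree at least $9450$. By Lemma \ref{building}, $\al$ is a $\{2,3\}$-element.

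If $\al$ is a $3$-element, it normalizes a Borel subgroup, so $|\rho|=3$ by Lemma \ref{building}. The classification of unipotent classes in the triality coset \cite[I.3]{Sp} shows that either $c\le3^6(3^2-1)=5832$ or $C_S(\al)=G_2(3)$. In the latter case $\al$ cyclically permutes three commuting root subgroups, and so is conjugate to $\al z$ for a short root element $z\in G_2(3)$. This is impossible, so $c\le5832$.

Suppose that $\gen\al$ contains an involution $t$. By the Borel--Tits theorem and Lemma \ref{building}, $\al$ centralizes no element with Jordan type $(3,1^5)$ on one of the three natural modules, as such an element has insoluble centralizer. If $C_S(t)$ is insoluble, it has a component containing an element of this kind. So $C_S(t)$ is soluble. It then has order $2^{12}3^4$, and has a normal central product $E$ of four copies of $\SL_2(3)$, of which $\al$ centralizes at most one for the same reason. Consider the action on $E/Z(E)\cong A_4^4$. If $\al$ has at most two orbits on the factors, then $|I_E(\al)|\ge12^2$, and if it has three, then $|I_E(\al)|\ge12\cdot3$. If it has four, then $|I_E(\al)|\ge2\cdot3^3$. Indeed, a nontrivial automorphism of $\SL_2(3)$ has at least three commutators modulo the centre, and in the case of equality $-1$ is a commutator. Hence $c\le2^{12}3^4/36=9216$.

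Thus $13$ occurs in all cases. Let $P$ denote a maximal parabolic subgroup of type $A_1^3$. If $\rho^2=1$, then by Lemma \ref{building} $\al$ normalizes such a $P$ and no smaller parabolic subgroup. So it acts nontrivially on an invariant factor $\SL_2(3)$ of $P/O_3(P)$, and every nontrivial automorphism of $\SL_2(3)$ has a commutator of order $4$. If $|\rho|=3$, then $\al$ cyclically permutes three commuting quaternion groups $Q$, $Q^\al$, $Q^{\al^2}$ with a common centre, either in $E$ or in $P/O_3(P)$. Choose $g\in Q$ and $h\in Q^\al$ so that $g$, $h$ and $h^{-1}g^\al$ have order $4$. Then $[gh,\al]=g^{-1}(h^{-1}g^\al)h^\al$ has order $4$.
\end{proof}

\subsection{Conclusion}\label{end}

\begin{proof}[Proof of Theorem \ref{soluble}]
Conditions (a) and (b) are clearly necessary. If they were not sufficient, Lemma \ref{reduction} would give a simple group with a critical automorphism satisfying both. The preceding lemmas exclude every simple group.
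\end{proof}

Any two elements of $I_G(\al)$ lie in a subgroup generated by three conjugates of $\al$. Three transpositions generate a soluble group. Three transvections of $\PSp_4(3)$ fix a point, and the stabilizer of a point is soluble. This justifies the claim in the introduction that both exceptions satisfy (a).

\begin{proof}[Proof of Corollary \ref{three}]
Clearly (i) implies (ii) and (iii), and each of these implies (a) and passes to sections. So it suffices to show that (ii) and (iii) fail in the two exceptional cases.

Let $G=A_5$ and $\al=(12)$. The commutators $(123)$, $(124)$, $(125)$ generate $G$. So do the commutator $(12)(34)$ and the conjugate $(135)$ of $(123)$.

Let $G=\PSp_4(3)$. Choose a basis $v_1,\dots,v_4$ with $(v_i,v_{i+1})=1$ and $(v_i,v_j)=0$ for $|i-j|>1$. The transvections $t_i\colon v\mapsto v+(v,v_i)v_i$ are conjugate, and we may assume that $\al=t_3$. The product $w=t_1t_2^{-1}t_3t_4^{-1}$ has characteristic polynomial $(x-1)^4+x^2=x^4-x^3+x^2-x+1$, so it has order $5$ in $G$. Put $x_i=t_i^{-1}t_3\in I_G(\al)$. Then $|x_1|=3$, $|x_2|=4$, and $y=t_4^{-1}t_1$ is conjugate to $x_1$. Both $x_1^{-1}x_2x_4$ and $yx_2$ are conjugate to $w$. As $3$ and $5$ are separated, $\gen{x_1,x_2,x_4}$ and $\gen{x_2,y}$ are insoluble.
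\end{proof}

\section{A criterion for nilpotency of $[G,\al]$}

\begin{proof}[Proof of Theorem \ref{nilpotent}]
The necessity is clear. Assume that elements of coprime orders from $K_G(\al)$ commute. Put $N=[G,\al]$, and let $N_p$ be generated by the $p$-elements of $K_G(\al)$. The subgroups $N_p$ are $\al$-invariant, commute pairwise and generate $N$. So the subgroups $C_p=C_N(N_p)$ are $\al$-invariant and normal in $N$, and their intersection is $Z(N)$. Every element of $I_{N/C_p}(\al)$ is a $p$-element. By Theorem \ref{tv},
\begin{equation}\label{pgroup}
[N,\al]C_p/C_p\ \text{ is a $p$-group for every prime } p.
\end{equation}
Hence $[N,\al]$ is nilpotent and lies in $F=F(N)$. Whenever $\al$ centralizes a normal section of $G\gen\al$, so does $N$. Thus $N/F$ is abelian, and $N_pF/F$ is its Sylow $p$-subgroup. It follows that $N_pO_p(N)$ contains all $p$-elements of $N$, and so equals $O^{p'}(N)$.

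For a prime $r\ne p$ put $M=[O_r(N),O^{p'}(N)]=[O_r(N),N_p]$. This is a characteristic $r$-subgroup of $N$ contained in $N_p$. By \eqref{pgroup} we have $[M,\al]\le C_p\cap N_p\le Z(N)$. So $\al$, and therefore $N$, centralizes $MZ(N)/Z(N)$. If $P$ is a Sylow $p$-subgroup of $N$, we obtain $[O_r(N),P,P,P]=1$, whence $[O_r(N),P]=1$ by coprime action. Thus $PF=P\times O_{p'}(F)$. As $PF$ is normal in $N$, so is $P$. Hence $N$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Let $f$ be a nondegenerate alternating form on $V=\F_{13}^2$, and let $P$ be the set $V\times\F_{13}$ with multiplication
\[ (u,a)(v,b)=(u+v,\,a+b+f(u,v)). \]
This is a group of exponent $13$, on which $\SL_2(13)$ acts by $(v,a)^h=(vh,a)$. Choose $i,j,k\in\SL_2(13)$ with $i^2=j^2=k^2=ijk=-1$. Put $Q=\gen{i,j}$, $G=P\rtimes Q$ and $\al=(-1+i+j+k)/2$. Then $\al$ has order $3$ and permutes $i,j,k$ cyclically. Since $[Q,\al]=Q$ and $[V,\al]=V$, we have $[G,\al]=G$. This group is not nilpotent.

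Let $h\in\SL_2(13)$ have order $3$ and let $y\in Q$ have order $4$. Direct calculation gives
\[ I_P(h)=\{(u,-\tfrac13f(u,uh))\mid u\in V\},\qquad ((u,a)y)^4=(0,\,4a-2f(u,uy)). \]
So if $1\ne x\in I_P(h)$ has first coordinate $u$, then $u\ne0$ and
\[ (xy)^4=(0,-\tfrac23f(u,um)),\qquad\text{where } m=2h+1+3y. \]
In particular, $|xy|=52$ whenever $m$ has no eigenvalue in $\F_{13}$.

An element of $I_G(\al)$ has the form $[ng,\al]=[n,\al]^g[g,\al]$ with $n\in P$ and $g\in Q$. If $g=\pm1$, it lies in $I_P(\al)$. Otherwise, conjugating by a power of $\al$, we may assume that $g=\pm i$. Then the element is $xy$, where $y=[i,\al]=-k$ and $x\in I_P(h)$ for $h=\al^i=(-1+i-j-k)/2$. Here $m=i-j-4k$, and $m^2=-18$ is a non-square modulo $13$. So $|xy|=52$ unless $x=1$.

Consequently two nontrivial elements of $I_G(\al)$ have coprime orders only if one of them is some $x\in I_P(\al)$ and the other is $y\in\{-i,-j,-k\}$. Again we may take $y=-k$. Now $h=\al$ gives $m=i+j-2k$, and $m^2=-6$ is also a non-square modulo $13$. Therefore $|xy|=|yx|=52=|x||y|$.
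\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS1} C. Acciarri, R. M. Guralnick and P. Shumyatsky, Coprime automorphisms of finite groups, Trans. Amer. Math. Soc. 375 (2022), 4549--4565.
\bibitem{AGS2} C. Acciarri, R. M. Guralnick and P. Shumyatsky, Criteria for solubility and nilpotency of finite groups with automorphisms, Bull. Lond. Math. Soc. 55 (2023), 1340--1346; arXiv:2206.03403.
\bibitem{BW} B. Baumslag and J. Wiegold, A sufficient condition for nilpotency in a finite group, arXiv:1411.2877.
\bibitem{Ca} R. W. Carter, Finite Groups of Lie Type: Conjugacy Classes and Complex Characters, Wiley, 1985.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, Atlas of Finite Groups, Clarendon Press, 1985.
\bibitem{DM} D. I. Deriziotis and G. O. Michler, Character table and blocks of finite simple triality groups ${}^3D_4(q)$, Trans. Amer. Math. Soc. 303 (1987), 39--70.
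\bibitem{DGHP} S. Dolfi, R. M. Guralnick, M. Herzog and C. E. Praeger, A new solvability criterion for finite groups, J. Lond. Math. Soc. 85 (2012), 269--281.
\bibitem{Dye} R. H. Dye, Interrelations of symplectic and orthogonal groups in characteristic two, J. Algebra 59 (1979), 202--221.
\bibitem{Fe} W. Feit, The Representation Theory of Finite Groups, North-Holland, 1982.
\bibitem{FGG} P. Flavell, S. Guest and R. Guralnick, Characterizations of the solvable radical, Proc. Amer. Math. Soc. 138 (2010), 1161--1170.
\bibitem{FS} P. Fong and B. Srinivasan, Brauer trees in classical groups, J. Algebra 131 (1990), 179--225.
\bibitem{GGKP1} N. Gordeev, F. Grunewald, B. Kunyavski\u{\i} and E. Plotkin, A commutator description of the solvable radical of a finite group, Groups Geom. Dyn. 2 (2008), 85--120.
\bibitem{GGKP2} N. Gordeev, F. Grunewald, B. Kunyavski\u{\i} and E. Plotkin, A description of Baer--Suzuki type of the solvable radical of a finite group, J. Pure Appl. Algebra 213 (2009), 250--258.
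\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, The Classification of the Finite Simple Groups, Number 3, Amer. Math. Soc., 1998.
\bibitem{Gow} R. Gow, Commutators in finite simple groups of Lie type, Bull. London Math. Soc. 32 (2000), 311--315.
\bibitem{Gu1} S. Guest, A solvable version of the Baer--Suzuki theorem, Trans. Amer. Math. Soc. 362 (2010), 5909--5946.
\bibitem{Gu2} S. Guest, Further solvable analogues of the Baer--Suzuki theorem and generation of nonsolvable groups, arXiv:1012.2480.
\bibitem{Ha} S. Harper, Shintani descent, simple groups and spread, J. Algebra 578 (2021), 319--355.
\bibitem{Hu} J. E. Humphreys, Defect groups for finite groups of Lie type, Math. Z. 119 (1971), 149--152.
\bibitem{Lu} F. L\"ubeck, Smallest degrees of representations of exceptional groups of Lie type, Comm. Algebra 29 (2001), 2147--2169.
\bibitem{Nam} Cao Minh Nam, Locally solvable radicals via Wilson radical sets and subgroup lattices, arXiv:2608.04500.
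\bibitem{SF} W. A. Simpson and J. S. Frame, The character tables for $SL(3,q)$, $SU(3,q^2)$, $PSL(3,q)$, $PSU(3,q^2)$, Canad. J. Math. 25 (1973), 486--494.
\bibitem{Sp} N. Spaltenstein, Classes unipotentes et sous-groupes de Borel, Lecture Notes in Math. 946, Springer, 1982.
\bibitem{Su} M. Suzuki, On a class of doubly transitive groups, Ann. of Math. 75 (1962), 105--145.
\bibitem{TZ} P. H. Tiep and A. E. Zalesskii, Minimal characters of the finite classical groups, Comm. Algebra 24 (1996), 2093--2167.
\bibitem{TV} H. P. Tong-Viet, Orders of commutators and products of conjugacy classes in finite groups, arXiv:2507.10882.
\bibitem{Wall} G. E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, J. Austral. Math. Soc. 3 (1963), 1--62.
\bibitem{Wa} H. N. Ward, On Ree's series of simple groups, Trans. Amer. Math. Soc. 121 (1966), 62--89.
\end{thebibliography}
\end{document}
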